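\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}

\begin{document}
\title{An elementary proof of the effectivity of generalized dynatomic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized dynatomic cycles are alternating sums of zero-cycles, designed to single out the points with a given preperiod and period under a morphism. This article gives a short proof of Hutz's theorem that they are effective, for morphisms of nonsingular varieties in any characteristic. The morphism is replaced by a monic polynomial map with the same multiplicities, after which only linear algebra and the ultrametric inequality are needed. The periodic case is proved at the same time.
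\end{abstract}

\maketitle

Let $X$ be a nonsingular variety of dimension $N\geq 1$ over an algebraically closed field $K$, for instance $\P^N$, and let $f:X\to X$ be a morphism. For integers $m\geq 0$ and $n\geq 1$, a point $P$ has \emph{period $(m,n)$} if
\begin{equation*}
    f^{m+n}(P)=f^m(P).
\end{equation*}
It has \emph{minimal period $(m,n)$} if its orbit consists of a tail of $m$ points, $m$ being its \emph{preperiod}, followed by a cycle of $n$ points. To isolate these points, one counts the solutions of the equation with multiplicity and removes those with a shorter tail or cycle by inclusion-exclusion. The result is the generalized dynatomic cycle $\Phi^{\ast}_{m,n}(f)$. It is not evident that this zero-cycle is \emph{effective}, that is, free of negative coefficients.

For $m=0$, Morton and Silverman \cite{MS} proved effectivity on curves and conjectured it on nonsingular projective varieties. Hutz \cite{Hutz10} settled the conjecture by a long analysis of standard bases and iterated power series. He later gave a shorter argument by deformation \cite{Hutz12}, a method suggested by Abramovich, and extended that argument to preperiodic points in \cite[Theorem 1]{Hutz15}. It uses a local criterion for flatness, limits of cycles in flat families, and Weierstrass preparation.

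Quicker arguments are known in special cases. For $m=0$ over $\C$ one can perturb the map and apply Rouch\'e's theorem, as in Zhang \cite[\S 2]{Zhang}. For polynomials in one variable, Doyle, Fili, and Hyde \cite[\S 2]{DFH} observe that effectivity follows from the separability of $f^{m+n}-f^m$ for generic $f$. When the characteristic does not divide the degree $q$, they obtain this from work of Morton \cite[Lemma 2]{Morton} and Doyle and Poonen \cite[Lemma 4.2]{DP} on $z^q+t$.

Our aim is to prove the whole of \cite[Theorem 1]{Hutz15} by an argument as elementary as the one for $z^q+t$. The deformation by translation and the concluding M\"obius inversion are taken from \cite{Hutz12,Hutz15}. The new step is to make the map monic before translating it. Then an explicit basis takes the place of the flatness criterion, a characteristic polynomial takes the place of limits of cycles, and transversality is a short estimate. No earlier effectivity or genericity result is used.

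Section \ref{sect_problem} defines the cycles and explains the obstacle to a proof by deformation. Section \ref{sect_proof} states and proves the theorem. Section \ref{sect_examples} works out two examples and notes what the method leaves open.

\section{Discussion of the problem}\label{sect_problem}

Write $\Gamma_k\subset X\times X$ for the graph of $f^k$, and $(\widehat{\O}_P,\m_P)$ for the completed local ring of $X$ at $P$.

\begin{defn}
The map $f$ is \emph{$(m,n)$-nondegenerate} if the intersection $\Gamma_{k+d}\cap\Gamma_k$ is proper whenever $0\leq k\leq m$ and $d\mid n$. Equivalently, the set $S$ of points of period $(m,n)$ is finite.
\end{defn}

For such $f$, $k$, and $d$, let $a_P(f;k,d)$ be the intersection multiplicity of $\Gamma_{k+d}$ and $\Gamma_k$ at $(P,f^k(P))$. It is $0$ unless $P$ has period $(k,d)$. If $P$ has period $(k,d)$ and $u_1,\ldots,u_N$ are local coordinates at $f^k(P)$, then
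\begin{equation}\label{eq_length}
    a_P(f;k,d)=\dim_K \widehat{\O}_P\big/\big(u_j\circ f^{k+d}-u_j\circ f^k : 1\leq j\leq N\big)\geq 1.
\end{equation}
This is the usual formula for a proper intersection of two nonsingular subvarieties \cite[\S\S 7.1, 8.2]{Fulton}. (The $N$ local equations of $\Gamma_k$ restrict to a system of parameters, hence a regular sequence, on $\Gamma_{k+d}\cong X$, so no higher $\tor$ terms occur.)

\begin{defn}
Set $\Phi_{k,d}(f)=\sum_P a_P(f;k,d)(P)$ and $\Phi_{-1,d}(f)=0$. With $\mu$ the M\"obius function, the \emph{generalized dynatomic cycle} is
\begin{equation*}
    \Phi^{\ast}_{m,n}(f)=\sum_{d\mid n}\mu(n/d)\big(\Phi_{m,d}(f)-\Phi_{m-1,d}(f)\big).
\end{equation*}
The ordinary dynatomic cycle is $\Phi^{\ast}_{0,n}(f)$, and a point has \emph{formal period $n$} if its coefficient there is positive.
\end{defn}

If every nonzero multiplicity is $1$, then $\Phi^{\ast}_{m,n}(f)$ is just the sum of the points of minimal period $(m,n)$. To reach that situation, \cite{Hutz12,Hutz15} write the map in coordinates as $F$ and pass to
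\begin{equation*}
    F_t=F+(t,\ldots,t).
\end{equation*}
The proofs there (we refer to the arXiv versions) use that the points have multiplicity $1$ for generic $t$. Without a condition on $F$ this can fail, even over $\C$.

\begin{exmp}\label{ex_fail}
The map
\begin{equation*}
    F(x,y)=\big(x^2,\ x^2+(y-x)+(y-x)^2\big)
\end{equation*}
extends to a morphism of $\P^2$. The affine fixed points of $F_t$ are defined by the ideal $\big(x^2-x+t,\,(y-x)^2\big)$, so they are multiple for every $t$.
\end{exmp}

The following condition, with a degree that is nonzero in $K$, removes the obstacle.

\begin{defn}
A polynomial map $F=(F_1,\ldots,F_N)$ in the variables $x=(x_1,\ldots,x_N)$ is \emph{monic of degree $q$} if
\begin{equation*}
    F_j=x_j^q+(\text{terms of total degree less than } q),\qquad 1\leq j\leq N.
\end{equation*}
\end{defn}

Composites of monic maps are monic, and the degrees multiply. So if $F$ is monic of degree $q\geq 2$, then $F^{k+d}-F^k$ is monic of degree $q^{k+d}$ for all $k\geq0$ and $d\geq 1$.

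\section{Effectivity of generalized dynatomic cycles}\label{sect_proof}

\begin{thm}[{Hutz \cite[Theorem 1]{Hutz15}}]\label{thm_main}
Suppose that $m\geq 0$, $n\geq 1$, and $f:X\to X$ is $(m,n)$-nondegenerate.
\begin{enumerate}
    \item The support of $\Phi_{m,n}(f)$ is the set of points $P$ of preperiod at most $m$ for which $f^m(P)$ is fixed by $f^n$.
    \item The cycle $\Phi_{m,n}(f)-\Phi_{m-1,n}(f)$ is effective.
    \item The cycle $\Phi^{\ast}_{m,n}(f)$ is effective.
    \item If $P$ is in the support of $\Phi^{\ast}_{m,n}(f)$, then $f^m(P)$ has formal period $n$.
\end{enumerate}
\end{thm}

We replace $f$ by a monic map $F$ (Lemma \ref{lem_model}), check that the preperiodic points of $F_t$ are simple (Lemma \ref{lem_simple}), and count those that specialize to $P$ at $t=0$ (Lemma \ref{lem_count}).

For a polynomial map $H:\A^N\to\A^N$ over an algebraically closed field and a point $Q$, put $\mult_Q(H)=\dim\widehat{\O}_Q/(H_1,\ldots,H_N)$. By (\ref{eq_length}), $a_Q(F;k,d)=\mult_Q(F^{k+d}-F^k)$. From now on $t$ is an indeterminate and $L$ is an algebraic closure of $K(t)$.

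\subsection{Reduction to a monic map}
Multiplicities depend on only finitely many Taylor coefficients, by the standard finite determinacy argument. This leaves us free to choose the terms of top degree.

\begin{lem}\label{lem_model}
Let $f$ be $(m,n)$-nondegenerate, and identify the finite set $S$ with any subset of $K^N$ of the same size. There is a monic map $F$ over $K$, of degree $q\geq 2$ with $q\neq 0$ in $K$, such that
\begin{equation*}
    F(P)=f(P)\quad\text{and}\quad a_P(F;k,d)=a_P(f;k,d)
\end{equation*}
for all $P\in S$, $0\leq k\leq m$, and $d\mid n$.
\end{lem}

\begin{proof}
Let $r\geq1$ be an upper bound for these numbers $a_P(f;k,d)$. Choose local coordinates identifying $\widehat{\O}_P$ with $K[[x-P]]$ for each $P\in S$. Since $f(S)\subseteq S$, the germ of $f$ at $P$ becomes an $N$-tuple $f_P$ of power series with constant term $f(P)$. The Chinese remainder theorem gives a polynomial map $G$ with $G\equiv f_P \pmod{\m_P^{r+1}}$ for all $P\in S$.

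Take a monic $h\in K[z]$ vanishing to order at least $r+1$ at every coordinate of every point of $S$. Multiplying by a power of $z$, we may assume that $q=\deg h$ exceeds $1$ and $\deg G$, and is nonzero in $K$. Put
\begin{equation*}
    F_j=h(x_j)+G_j,\qquad 1\leq j\leq N.
\end{equation*}
Then $F$ is monic of degree $q$, and $F\equiv f_P\pmod{\m_P^{r+1}}$ for all $P \in S$. Composing, the iterates of $F$ and $f$ also agree modulo $\m_P^{r+1}$.

If $P$ does not have period $(k,d)$, both multiplicities are $0$. Otherwise, let $I$ and $J$ be the ideals in (\ref{eq_length}) for $f$ and $F$, so that $I+\m_P^{r+1}=J+\m_P^{r+1}$. As $I$ has codimension at most $r$, it contains $\m_P^r$. Hence $\m_P^{r+1}\subseteq\m_PI$ and $I=J+\m_PI$. Nakayama's lemma gives $I=J$.
\end{proof}

\subsection{Preperiodic points of the translate}
When $t$ is large, $F_t$ is expanding along every finite orbit. This is familiar for $z^q+t$; compare \cite[Lemma 4.2]{DP} and the valuation computation in \cite[\S 4.1]{Hutz15}.

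\begin{lem}\label{lem_simple}
Let $F$ be monic over $K$ of degree $q\geq2$, with $q\neq0$ in $K$. For $k\geq 0$ and $d\geq 1$, every zero $Q\in L^N$ of $F_t^{k+d}-F_t^k$ has multiplicity $1$.
\end{lem}

\begin{proof}
Extend the nonarchimedean absolute value $2^{\deg}$ from $K(t)$ to $L$. It is trivial on $K$, and $\abs{t}>1$. Give $L^N$ the maximum norm. The orbit of $Q$ under $F_t$ is finite; let $\rho$ be the largest of $1$ and the norms of its points. For $y$ in the orbit, $y_j^q+t$ differs from the $j$th coordinate of $F_t(y)$ by a polynomial in $y$ over $K$ of degree less than $q$. Therefore
\begin{equation}\label{eq_bound}
    \abs{y_j^q+t}\leq\max(\rho,\rho^{q-1})=\rho^{q-1}.
\end{equation}
If $\rho=1$, this gives $\abs{t}\leq1$, which is false. So $\rho>1$, and (\ref{eq_bound}) applied to a coordinate with $\abs{y_j}=\rho$ gives $\abs{t}=\rho^q$. Applied again, it gives $\abs{y_j}=\rho$ for every $y$ in the orbit and every $j$.

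The Jacobian matrix $F_t'(y)$ is $\diag(qy_j^{q-1})$ plus a matrix whose entries have absolute value at most $\rho^{q-2}$. Since $\abs{q}=1$, it multiplies the norm of every vector by exactly $\lambda=\rho^{q-1}>1$. By the chain rule, every $v\neq0$ satisfies
\begin{equation*}
    \norm{(F_t^{k+d})'(Q)v}=\lambda^{k+d}\norm{v}>\lambda^k\norm{v}=\norm{(F_t^k)'(Q)v}.
\end{equation*}
Thus $F_t^{k+d}-F_t^k$ has invertible Jacobian at $Q$, and its components generate $\m_Q$.
\end{proof}

\subsection{Specialization}
Let $R$ be the integral closure of $K[t]$ in $L$, and fix a maximal ideal of $R$ above $(t)$. Its residue field is algebraic over $K$, hence equal to $K$. We denote the reduction map $R\to K$ by a bar, so that $\overline{t}=0$.

\begin{lem}\label{lem_count}
Let $H$ be a monic map of degree $D\geq1$ over $K[t]$. Then $H$ has finitely many zeros in $L^N$, they all lie in $R^N$, and for each $P\in K^N$,
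\begin{equation*}
    \mult_P(\overline{H})=\sum_{Q\in R^N,\ \overline{Q}=P}\mult_Q(H).
\end{equation*}
\end{lem}

\begin{proof}
For multi-indices $\alpha,\beta \geq 0$ with all $\alpha_j<D$, we have
\begin{equation*}
    x^{\alpha}H_1^{\beta_1}\cdots H_N^{\beta_N}=x^{\alpha+D\beta}+(\text{terms of lower total degree in } x).
\end{equation*}
Each monomial occurs exactly once as $x^{\alpha+D\beta}$, so these products form a $K[t]$-basis of $K[t][x]$. Those with $\beta\neq0$ span the ideal $(H_1,\ldots,H_N)$. Hence the quotient $B$ by this ideal is free over $K[t]$, with the finitely many $x^\alpha$ as a basis.

For a linear form $\ell(x)$ over $K$, let $\chi\in K[t][T]$ be the characteristic polynomial of multiplication by $\ell$ on $B$. The finite-dimensional algebra $B\otimes_{K[t]}L$ is the product of its local rings, one for each zero $Q$ of $H$, and $\ell-\ell(Q)$ is nilpotent in the factor at $Q$. The same holds for $B/tB$ and the zeros $P'$ of $\overline{H}$. We obtain the classical formulas of Stickelberger (see \cite[Chapter 4, \S 2]{CLO}),
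\begin{equation*}
    \chi(T)=\prod_Q\big(T-\ell(Q)\big)^{\mult_Q(H)},\qquad
    \overline{\chi}(T)=\prod_{P'}\big(T-\ell(P')\big)^{\mult_{P'}(\overline{H})}.
\end{equation*}
Taking $\ell=x_j$ shows that the coordinates of each $Q$ are integral over $K[t]$. Now, as $K$ is infinite, we can choose $\ell$ injective on the finite set formed by $P$, the points $P'$, and the points $\overline{Q}$. Reduce the first formula and compare the exponent of $T-\ell(P)$ with that in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
All the cycles in the theorem are supported in $S$. Take $F$ from Lemma \ref{lem_model}, and for $P\in S$ put
\begin{equation*}
    b_P(i,e)=\#\{Q\in R^N : \overline{Q}=P \text{ and $Q$ has minimal period $(i,e)$ for $F_t$}\}.
\end{equation*}
A point of minimal period $(i,e)$ is a zero of the monic map $H=F_t^{k+d}-F_t^k$ exactly when $i\leq k$ and $e\mid d$. So for $0\leq k\leq m$ and $d\mid n$, the three lemmas give
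\begin{equation*}
    a_P(f;k,d)=\mult_P(\overline{H})=\sum_{i\leq k}\sum_{e\mid d}b_P(i,e).
\end{equation*}
Subtracting, and then applying M\"obius inversion, we find
\begin{align}
    \Phi_{k,d}(f)-\Phi_{k-1,d}(f)&=\sum_{P\in S}\sum_{e\mid d}b_P(k,e)(P),\label{eq_diff}\\
    \Phi^{\ast}_{k,d}(f)&=\sum_{P\in S}b_P(k,d)(P).\label{eq_star}
\end{align}
The four statements follow.
\begin{enumerate}
    \item By (\ref{eq_length}), the support consists of the points with $f^n(f^m(P))=f^m(P)$.
    \item The coefficients in (\ref{eq_diff}) are nonnegative.
    \item The coefficients in (\ref{eq_star}) are nonnegative.
    \item By (\ref{eq_star}), some $Q\in R^N$ of minimal period $(m,n)$ reduces to $P$. Then $F_t^m(Q)\in R^N$ has minimal period $(0,n)$ and reduces to $F^m(P)=f^m(P)\in S$. Thus $b_{f^m(P)}(0,n)>0$, and (\ref{eq_star}) with $k=0$ shows that $f^m(P)$ has formal period $n$.\qedhere
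\end{enumerate}
\end{proof}

\section{Examples and next steps}\label{sect_examples}

\subsection{Examples}
By (\ref{eq_star}), a point occurs in $\Phi^{\ast}_{m,n}(f)$ with the wrong minimal period exactly when distinct points of an orbit of the relevant shape collide at $t=0$.

\begin{exmp}
Let $F(z)=z^2-1$, in characteristic other than $2$. This map is already monic. The $2$-cycle of $F_t$ consists of the roots of $z^2+z+t$, and the points of minimal period $(1,2)$ are their negatives, the roots of $z^2-z+t$. The latter reduce to $0$ and $1$, so
\begin{equation*}
    \Phi^{\ast}_{1,2}(F)=(0)+(1).
\end{equation*}
This accounts for the observation in \cite{Hutz15} that $0$ appears with multiplicity $1$ although it is periodic.
\end{exmp}

The restriction on the degree in Lemma \ref{lem_simple} cannot be dropped.

\begin{exmp}
In characteristic $p$, let $f(z)=z^p+z$ on $\A^1$. Then $f(z)+t-z=z^p+t$ has a single root, of multiplicity $p$. For $(m,n)=(0,1)$ we have $S=\{0\}$ and may take $r=p$, and Lemma \ref{lem_model} yields $F(z)=z^{p+1}+z^p+z$. Now $F_t(z)-z=z^{p+1}+z^p+t$ has $p+1$ distinct roots. Exactly $p$ of them reduce to $0$, in agreement with $a_0(f;0,1)=p$.
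\end{exmp}

\subsection{Next steps}
The proof expresses each coefficient as a cardinality, but gives no criterion in terms of multipliers for it to be positive. For $m=0$, results of that kind are in \cite{Zhang} over $\C$ and in \cite{Hutz10} in general. It would be interesting to recover them from (\ref{eq_star}).

\end{document}
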